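\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Q}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}

\begin{document}

\title[Gluing on definable sets]{Gluing $\cC^m$ and Sobolev functions on definable sets without loss of differentiability}
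\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether functions of finite smoothness can be glued over definable
open sets with no loss of differentiability. In precise terms, we look for a sheaf,
for the topology of finite definable coverings, which gives the prescribed
function space on every Lipschitz domain and has no higher cohomology there.
We prove that such a sheaf exists and is unique, in every dimension $n$ and every
$o$-minimal structure, for $\cC^m$ functions and for the Sobolev and H\"older spaces
$W^{s,p}$, where $s>0$ and $1<p\leq\infty$. In the $\cC^m$ case, semialgebraic data
can be glued semialgebraically.

For $p<\infty$, the Sobolev sheaf consists of functions if and only if none of the
numbers $sp, (s-1)p,\ldots$ is an integer between $1$ and $n-1$. We also show that no sheaf
exists for $H^s$ when $s\leq -1$ and $n\geq 3$.
\end{abstract}

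\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
We study two related questions about functions of finite smoothness on sets that are
definable in an $o$-minimal expansion of the real field, such as semialgebraic or
globally subanalytic sets.

\medskip\noindent
\emph{The gluing problem.} Cover a domain $U$ by finitely many definable open sets $U_a$.
Do functions on the $U_a$ that agree on the overlaps come from a function on $U$ of the same
regularity? More generally, is a cocycle on the overlaps the coboundary of a cochain of the
same regularity, after the covering is refined?

\medskip\noindent
\emph{The sheafification problem.} Can a given space of differentiable functions be made into a sheaf
for such coverings, in a way that keeps its usual meaning on Lipschitz domains and
creates no cohomology there?

\medskip
For $\cC^\infty$ functions on subanalytic sets, gluing is provided by {\L}ojasiewicz's theorem on
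regularly situated sets \cite[Ch.\,I, \S5]{Mal}, which underlies the sheaves of Whitney functions of
Kashiwara and Schapira \cite{KS96,KS01}. Its proof uses up derivatives in order to
absorb {\L}ojasiewicz exponents. The same step, in the form of the l'H\^opital--Hestenes lemma, is
one source of the loss of differentiability in the theorems of Bierstone, Campesato and
Milman \cite{BCM} on definable solutions of Whitney's extension problem and of linear systems.
(See \cite{FL} and \cite{BC} for results without loss in the plane and on curves.)

On arbitrary definable sets, a loss in gluing is unavoidable. If $m\geq1$, the function equal to $0$ on
$\{x>0,\,y<0\}$ and to $x^{m+1}$ on $\{x>0,\,y>x^2\}$ has a $\cC^m$ extension from each of these sets,
but not from their union. So one prescribes the answer only on Lipschitz domains.
The coverings remain arbitrary, and this is the difficulty: already two Lipschitz domains can
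meet in a cusp of any order.

Fix an $o$-minimal structure, and let $\Op$ be the set of bounded definable open subsets of $\IR^n$.
A \emph{covering} is a finite covering by elements of $\Op$. Sheaves on $\Op$ and their cohomology
refer to these coverings. All presheaves are presheaves of real vector spaces that vanish on $\emptyset$.
A \emph{Lipschitz domain} is an element of $\Op$ which, near each boundary point, is taken to a half-space
by a bi-Lipschitz change of coordinates. We consider the following spaces $X$ of functions on $\IR^n$:
\begin{enumerate}
\item[(a)] the $\cC^m$ functions of compact support, where $m\in\IN$;
\item[(b)] the semialgebraic $\cC^m$ functions of compact support (in this case, ``definable'' means ``semialgebraic'');
\item[(c)] the Sobolev--Slobodeckij space $W^{s,p}(\IR^n)$, where $s>0$ and $1<p\leq\infty$.
\end{enumerate}
Case (c) includes $H^s=W^{s,2}$ and the H\"older spaces $\cC^{m,\al}=W^{m+\al,\infty}$, $0<\al\leq 1$.
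We write $X|_U$ for the space of restrictions to $U$ of the elements of $X$.

\begin{Q}\label{q:sheaf}
Is there a sheaf $\cF$ on $\Op$ such that, for every Lipschitz domain $U$, we have
$\cF(U)=X|_U$ (compatibly with restrictions) and $H^k(U,\cF)=0$ for all $k>0$?
\end{Q}

We call such a sheaf an \emph{$X$-sheaf}.

\begin{Q}\label{q:functions}
Can an $X$-sheaf be found among the subsheaves of the sheaf of distributions?
\end{Q}

For Sobolev spaces, Problem \ref{q:sheaf} grew out of the work of Kashiwara and Schapira, and it motivates
the articles \cite{GS,Leb,Par}. Guillermou and Schapira \cite{GS} gave a general method for
constructing objects of the derived category of the subanalytic site with prescribed cohomology on Lipschitz domains.
Lebeau \cite{Leb} used it to obtain such an object for $H^s$, $s\leq0$. He showed that, for $n=2$,
his object is a sheaf, though not always a sheaf of distributions. For positive $s$,
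Oudrane \cite{Oud} solved both problems when $n=2$, $p=2$ and $s$ is an integer, and proposed the case of higher dimension.
As far as we know, Problem \ref{q:sheaf} has remained open for $H^s$, $s\geq 1$, in every dimension $n\geq3$,
even in the derived category. We answer both problems for all the spaces above.

\begin{thm}\label{thm:main}
In each of the cases {\rm(a), (b), (c)}, and for every $n$, there is an $X$-sheaf $\cF$.
It is unique, up to a unique isomorphism that respects the identifications $\cF(U)=X|_U$ on Lipschitz domains.
\end{thm}

\begin{thm}\label{thm:functions}
In cases {\rm(a)} and {\rm(b)}, and in case {\rm(c)} with $p=\infty$, the $X$-sheaf is a subsheaf of the distributions.
In case {\rm(c)} with $p<\infty$, this is so if and only if
\begin{equation}\label{eq:noncrit}
(s-k)p\notin\{1,\ldots,n-1\},\quad\text{for all } k\in\IN.
\end{equation}
In all these cases, $\cF(U)$ is the space of functions on $U$ that belong to $X|_{U_a}$ on every member
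$U_a$ of some covering of $U$.
\end{thm}

For example, the $H^1$-sheaf consists of functions in $\IR^2$, in agreement with \cite{Oud}, but not in $\IR^3$.
By uniqueness, no other construction can do better. Some restriction on $s$ is also needed in Theorem \ref{thm:main}:
Lebeau's result for $n=2$ does not extend to higher dimensions.

\begin{thm}\label{thm:negative}
If $n\geq3$ and $s\leq-1$, then no sheaf on $\Op$ satisfies $\cF(U)=H^s(\IR^n)|_U$, compatibly with restrictions,
for all Lipschitz domains $U$.
\end{thm}

We do not decide whether Lebeau's object is a sheaf when $-1<s<0$ and $n\geq3$, and we do not treat $p=1$.

The existence statement of Theorem \ref{thm:main} comes from a general gluing theorem. It
rests on two notions, one algebraic and one metric.

\begin{defi}\label{def:weight}
A \emph{weight} is a definable Lipschitz function $w:\IR^n\to[0,1]$. For $U\in\Op$, set
$d_U:=\min(1,\dist(\cdot,U))$; thus $d_\emptyset=1$. A \emph{weight filtration} of a vector space $X$ is a family of
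subspaces $X_w$, indexed by the weights, such that $X_0=0$, $X_1=X$, $X_w\subset X_{w'}$ whenever $w\leq Cw'$ for a constant $C$, and
\begin{equation}\label{eq:lattice}
X_{\min(w_1,w_2)}=X_{w_1}\cap X_{w_2},\qquad X_{\max(w_1,w_2)}=X_{w_1}+X_{w_2}.
\end{equation}
It determines a presheaf $\cP(U):=X/X_{d_U}$.
\end{defi}

\begin{defi}\label{def:llc}
A set $U\in\Op$ is \emph{linearly locally contractible} if there are $C,r_0>0$ such that, for every open ball $B$ of radius at most $r_0$
that meets $U$, the inclusion $U\cap B\to U\cap CB$ is null-homotopic. Here $CB$ is the concentric ball with $C$ times the radius.
\end{defi}

\begin{thm}\label{thm:glue}
Let $U\in\Op$ be linearly locally contractible, let $\cU$ be a covering of $U$, and let $k\in\IN$. Then $\cU$ has a refinement $\cV$
with the following property. For every weight filtration, each \v{C}ech $k$-cocycle of $\cU$ with values in $\cP$ becomes a coboundary on $\cV$
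(if $k=0$, it comes from a unique element of $\cP(U)$). The sheaf $\cF$ associated to $\cP$ satisfies
\[
\cF(U)=X/X_{d_U},\qquad H^k(U,\cF)=0\quad\text{for all } k>0.
\]
\end{thm}

Together with Propositions \ref{prop:filt} and \ref{prop:hardy} below, this gives the following solution of the
gluing problem for $\cC^m$ functions.

\begin{cor}\label{cor:cousin}
Let $U$, $\cU$, $k\geq1$ and $\cV$ be as in Theorem \ref{thm:glue}, and let $m\in\IN$. Every $k$-cocycle of $\cU$ consisting of
restrictions of $\cC^m$ functions on $\IR^n$ is the coboundary, on $\cV$, of a cochain of the same kind. In the semialgebraic structure,
the same holds for semialgebraic $\cC^m$ functions.
\end{cor}

The coboundary equations form a linear system $A(x)G(x)=F(x)$ of the type studied in \cite{BCM}, with a piecewise constant matrix $A$.
We do not consider general matrices here.

\begin{rmk}
By \eqref{eq:lattice}, the subspaces $X_{d_U}$ generate a distributive lattice. The main point of the proof is that a \v{C}ech
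complex of $\cP$ therefore splits into a direct sum of cochain complexes of finite simplicial complexes, each of them
the nerve of the covering inside a small ball. The gluing problem thus becomes a question of topology, in which {\L}ojasiewicz exponents play no part.
The other ingredients are classical in origin. The weighted spaces of Section \ref{sec:weights} are close to
Triebel's refined localization spaces \cite{Tri}. Lemma \ref{lem:nerve} is a metric version of Lefschetz's
method of partial realizations \cite{Lef}. The proof of uniqueness is in the spirit of Parusi\'nski's
decomposition of subanalytic sets into Lipschitz sets \cite{Par}. The exponents excluded by \eqref{eq:noncrit} are the
critical exponents of Hardy's inequality; compare the case of $H^{1/2}$ in \cite{LM}.
\end{rmk}

Sections \ref{sec:weights}--\ref{sec:cech} contain the tools, Section \ref{sec:main} the proofs of Theorem \ref{thm:glue} and of uniqueness,
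and Section \ref{sec:critical} the proofs of Theorems \ref{thm:functions} and \ref{thm:negative}.
First we derive existence from Theorem \ref{thm:glue}.

\begin{proof}[Proof of existence in Theorem \ref{thm:main}]
Give $X$ the weight filtration of Proposition \ref{prop:filt}, and let $\cF$ be the sheaf associated to $\cP$.
Let $U$ be a Lipschitz domain. The intersection of a ball with a half-space is convex. Using finitely many
bi-Lipschitz charts, we see that $U$ is linearly locally contractible, and also that
\begin{equation}\label{eq:thick}
|U\cap B(z,r)|\geq cr^n\quad\text{for all } z\in\overline U,\ 0<r\leq1,
\end{equation}
with some $c>0$. By Proposition \ref{prop:hardy}, $X_{d_U}$ consists exactly of the elements of $X$ that vanish on $U$.
So $\cP(U)=X|_U$, and Theorem \ref{thm:glue} shows that $\cF$ is an $X$-sheaf.
\end{proof}

\section{Weight filtrations}\label{sec:weights}

\begin{notation}
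We write $a\lesssim b$ if $a\leq Cb$, with a constant $C$ independent of the variables under discussion, and $a\approx b$ if
$a\lesssim b\lesssim a$. The side length of a cube $Q$ is $r_Q$, and its measure is $|Q|$.
\end{notation}

\subsection{Cut-off functions}
Let $E$ be a closed subset of a Euclidean space, and let $N\in\IN$. There is a $\cC^N$ function $\rho\approx\dist(\cdot,E)$ on
the complement of $E$ such that $|\p^\al\rho|\lesssim\rho^{1-|\al|}$ for $|\al|\leq N$ \cite[Ch.\,VI, \S2]{Ste}. If $E$ is semialgebraic, then $\rho$ can be taken
semialgebraic \cite{KPV}.

\begin{lemma}\label{lem:cutoff}
Let $w_1,w_2$ be weights, and set $w=\max(w_1,w_2)$. There is a $\cC^N$ function $\chi:\{w>0\}\to[0,1]$ such that
$|\p^\al\chi|\lesssim w^{-|\al|}$ for $|\al|\leq N$, $w\approx w_1$ on the support of $\chi$, and $w\approx w_2$ on the support of $1-\chi$.
If the weights are semialgebraic, then $\chi$ can be taken semialgebraic.
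\end{lemma}

\begin{proof}
The distance from $(x,0)\in\IR^{n+1}$ to the graph of $w_i$ is comparable to $w_i(x)$. Regularizing it, we get $\rho_i\approx w_i$ on $\{w_i>0\}$, with
$|\p^\al\rho_i|\lesssim w_i^{1-|\al|}$. Put $\rho_i=0$ elsewhere. Let $\psi:[0,\infty]\to[0,1]$ be a piecewise polynomial $\cC^N$ function equal to $0$ on $[0,1]$
and to $1$ on $[2,\infty]$. Then $\chi=\psi(\rho_1/\rho_2)$ is locally constant outside the region $1\leq\rho_1/\rho_2\leq2$. In this region
$w_1\approx w_2\approx w$, and the estimates follow.
\end{proof}

In cases (a) and (b), let $X_w$ consist of the $f\in X$ such that
\begin{equation}\label{eq:cm}
|\p^\al f|\leq\varepsilon(w)\,w^{m-|\al|},\quad|\al|\leq m,
\end{equation}
for some nondecreasing function $\varepsilon:[0,1]\to[0,\infty)$ with $\varepsilon(t)\to0$ as $t\to0$.
In case (c), let
\[
X_w:=\{f\in W^{s,p}(\IR^n):\ |f|\leq w^sh\ \text{ for some } h\in L^p(\IR^n)\}.
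\]

\begin{prop}\label{prop:filt}
In each case, $(X_w)$ is a weight filtration.
\end{prop}

\begin{proof}
All the conditions are immediate, except for the inclusion $X_w\subset X_{w_1}+X_{w_2}$, where $w=\max(w_1,w_2)$.
Let $f\in X_w$. Take $\chi$ from Lemma \ref{lem:cutoff}, with $N$ large, and extend $\chi f$ by zero. We claim that $\chi f\in X_w$.
Granting this, the conditions on the supports give $\chi f\in X_{w_1}$ and $f-\chi f\in X_{w_2}$.

In cases (a) and (b), Leibniz's rule shows that $\chi f$ satisfies \eqref{eq:cm} on $\{w>0\}$. Since $w\lesssim\dist(\cdot,\{w=0\})$, the extension by zero is $\cC^m$.

In case (c), write $s=l+\vartheta$, with $l\in\IN$ and $0\leq\vartheta<1$. For a ball $B$, let $[g]_B$ be the $L^p(B)$ norm of $\nabla^lg$ if $\vartheta=0$, and
the Gagliardo seminorm of order $\vartheta$ of $\nabla^lg$ on $B$ otherwise. Choose a Whitney family of balls $B\subset\{w>0\}$ of bounded overlap, with radii $r_B\approx w$ on $B$, such that the
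balls $\frac12B$ cover $\{w>0\}$. Set
\[
\nu_B(g):=r_B^{-s}\|g\|_{L^p(B)}+[g]_B,\qquad \nu(g):=\|(\nu_B(g))_B\|_{\ell^p}.
\]
Then $\nu(f)<\infty$. After rescaling $B$ to the unit ball, $\nu_B$ becomes a multiple of a norm equivalent to that of $W^{s,p}$. Hence
\begin{equation}\label{eq:interp}
r_B^{j-s}\|\nabla^jg\|_{L^p(B)}\lesssim\nu_B(g)\quad(j\leq l),\qquad \nu_B(\chi g)\lesssim\nu_B(g).
\end{equation}

If $g\in W^{s,p}$ has compact support in $\{w>0\}$, then $\|g\|_{W^{s,p}}\lesssim\nu(g)$. For the derivatives of order at most $l$, this follows from \eqref{eq:interp}.
For the Gagliardo seminorm, fix a small constant $c$. Two points with $|x-y|<c\max(w(x),w(y))$ lie in a common ball $B$.
The remaining pairs contribute at most a constant times $\|w^{-\vartheta}\nabla^lg\|_{L^p}$, which is $\lesssim\nu(g)$ by \eqref{eq:interp}.

Now let $\eta$ run through the finite partial sums of a Whitney partition of unity subordinate to the balls $B$. The functions $\eta\chi$ satisfy the same
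derivative bounds as $\chi$, uniformly. So the functions $\eta\chi f$ are bounded in $W^{s,p}$. They converge to $\chi f$ as distributions, and $p>1$, so $\chi f\in W^{s,p}$.
Finally, $|\chi f|\leq|f|$.
\end{proof}

\subsection{Functions vanishing on an open set}\label{subsec:sharp}
For $f\in W^{s,p}(\IR^n)$, we use the sharp maximal function of Calder\'on and Scott (see \cite{DS}),
\[
f^\sharp(x):=\sup_{Q\ni x}\ \inf_{\deg P<s}\ \frac{1}{r_Q^s|Q|}\int_Q|f-P|,
\]
where $Q$ ranges over cubes and $P$ over polynomials. Write $s=l+\vartheta$ as above. By Poincar\'e's inequality, $f^\sharp$ is bounded by a constant times the Hardy--Littlewood maximal function of
$|\nabla^lf|$ if $\vartheta=0$, and of the function
\[
x\mapsto\bigl\|\,|\nabla^lf(x)-\nabla^lf(\cdot)|\,|x-\cdot|^{-\vartheta-n/p}\bigr\|_{L^p}
\]
otherwise. Therefore, $\|f^\sharp\|_{L^p}\lesssim\|f\|_{W^{s,p}}$.

Let $P_Q$ denote the image of $f$ under the $L^2(Q)$-orthogonal projection onto the polynomials of degree $<s$. This projection is bounded on $L^1(Q)$, uniformly in $Q$.
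So, if $x\in Q$, and if $Q'\subset Q$ is a cube with $r_{Q'}\approx r_Q$, then
\begin{equation}\label{eq:PQ}
\frac1{|Q|}\int_Q|f-P_Q|+\sup_Q|P_Q-P_{Q'}|\lesssim r_Q^sf^\sharp(x).
\end{equation}
Summing over a sequence of cubes that shrink to $x$, we get
\begin{equation}\label{eq:point}
|f(x)-P_Q(x)|\lesssim r_Q^sf^\sharp(x),\quad\text{for almost every } x\in Q.
\end{equation}

\begin{prop}\label{prop:hardy}
Let $U\in\Op$. Every element of $X_{d_U}$ vanishes on $U$. The converse holds in cases {\rm(a)} and {\rm(b)}, and in case {\rm(c)} if $p=\infty$.
It holds for all $p$ if $U$ satisfies \eqref{eq:thick}, and then
$\|d_U^{-s}f\|_{L^p(\IR^n\setminus\overline U)}\lesssim\|f\|_{W^{s,p}}$ whenever $f|_U=0$.
\end{prop}

\begin{proof}
The first assertion is obvious. If a $\cC^m$ or H\"older function vanishes on the open set $U$, then so does its jet on $\overline U$, and Taylor's formula gives the converse.

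Suppose that $U$ satisfies \eqref{eq:thick} and that $f|_U=0$. The boundary of $U$ has measure zero, so it is enough to consider $x$ with $0<d_U(x)<1$.
Let $Q$ be the cube centred at $x$ with $r_Q=4d_U(x)$. Then $|U\cap Q|\approx|Q|$. Since $P_Q$ has bounded degree,
\[
\sup_Q|P_Q|\lesssim\frac1{|Q|}\int_{U\cap Q}|P_Q|\leq\frac1{|Q|}\int_Q|f-P_Q|\lesssim r_Q^sf^\sharp(x).
\]
By the argument for \eqref{eq:point}, $|f(x)|\lesssim d_U(x)^sf^\sharp(x)$ at every Lebesgue point $x$ of $f$ in this range.
\end{proof}

\subsection{The splitting lemma}
Suppose that finitely many subspaces of a vector space generate a distributive lattice. Then the space has a direct sum decomposition in which each of the given
subspaces is a sum of summands \cite[Ch.\,1, Prop.\,7.1]{PP}. For a weight filtration, the summands can be located in $\IR^n$.

\begin{lemma}\label{lem:split}
Let $(X_w)$ be a weight filtration of a vector space $X$, and let $(U_\iota)_{\iota\in I}$ be a finite family in $\Op$. Let $C\geq1$ and $0<r_1\leq1$.
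There is a decomposition $X=\bigoplus_{S\subset I}X^S$ such that
\[
\cP(U_\iota)=\bigoplus_{S\ni\iota}X^S,
\]
where the restriction mappings are the projections. Moreover, whenever $X^S\neq0$, there is an open ball $B_S$ of radius at most $r_1$ such that
\[
S=\{\iota:\,U_\iota\cap B_S\neq\emptyset\}=\{\iota:\,U_\iota\cap CB_S\neq\emptyset\}.
\]
\end{lemma}

\begin{proof}
Write $d_\iota=d_{U_\iota}$. The weights form a distributive lattice under $\min$ and $\max$. By \eqref{eq:lattice}, the subspaces $X_{d_\iota}$ therefore generate a distributive lattice.
Grouping the summands of an adapted decomposition, we get $X=\bigoplus X^S$, with $X_{d_\iota}=\bigoplus_{S\not\ni\iota}X^S$. This proves the first assertion.

Fix $S$, and consider the weights
\[
u:=\min\bigl(r_1,\min_{\iota\notin S}d_\iota\bigr),\qquad v:=\max\bigl(0,\max_{\iota\in S}d_\iota\bigr).
\]
Then $X_u=\bigcap_{\iota\notin S}X_{d_\iota}$ contains $X^S$, while $X_v=\sum_{\iota\in S}X_{d_\iota}$ meets $X^S$ only in $0$. If $X^S\neq0$, it follows that $X_u\not\subset X_v$.
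So there is a point $x$ where $u(x)>Cv(x)$. Take $B_S=B(x,u(x)/C)$.
\end{proof}

\section{Lipschitz cells}\label{sec:cells}

\begin{defi}\label{def:cell}
A \emph{Lipschitz cell} is a set $Z\subset\IR^n$ which is given, in some orthonormal coordinates, by inequalities
\[
a_i(x_1,\ldots,x_{i-1})<x_i<b_i(x_1,\ldots,x_{i-1}),\quad i=1,\ldots,n.
\]
Here $a_i,b_i$ are bounded definable Lipschitz functions on $\IR^{i-1}$, and $a_i<b_i$ on the set defined by the first $i-1$ inequalities.
We call $h_i:=b_i-a_i$ the \emph{widths} of $Z$, and we regard $a_i,b_i,h_i$ also as functions on $\IR^n$. The \emph{relative coordinates} of $x\in Z$ are the
numbers $\lambda_i(x):=(x_i-a_i(x))/h_i(x)\in(0,1)$.
\end{defi}

We use the following decomposition theorem, which is due to Kurdyka in the subanalytic case \cite{Kur}; see \cite{KPar,KPaw} for $o$-minimal structures.
\emph{A bounded definable subset of $\IR^n$ is a finite union of sets each of which, in suitable orthonormal coordinates, is the graph of a definable Lipschitz
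mapping on a Lipschitz cell of $\IR^k$, for some $k\leq n$.} (The functions involved can be extended to bounded definable Lipschitz functions on the whole space by McShane's formula and truncation.)

\begin{lemma}\label{lem:basis}
Every $U\in\Op$ has a covering by Lipschitz cells. Consequently, every covering can be refined by a covering by Lipschitz cells.
\end{lemma}

\begin{proof}
Let $\Gamma\subset U$ be one of the graphs above, say the graph of $\varphi$ on $Z'\subset\IR^k$. For $x'\in\IR^k$, let $\delta(x')$ be the distance from $(x',\varphi(x'))$ to $\IR^n\setminus U$, divided by $n$.
Then $\delta$ is bounded, definable and Lipschitz, and it is positive on $Z'$. The conditions $x'\in Z'$ and $|x_i-\varphi_i(x')|<\delta(x')$, $i>k$, define a Lipschitz cell that contains $\Gamma$ and lies in $U$.
\end{proof}

\begin{lemma}\label{lem:llc}
Every Lipschitz cell is linearly locally contractible.
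\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r$, and let $z\in Z\cap B$. Relative coordinates give a homeomorphism of $Z$ with $(0,1)^n$. We contract $Z\cap B$ to $z$ by moving
$\lambda_n(x)$ linearly to $\lambda_n(z)$, then $\lambda_{n-1}(x)$ to $\lambda_{n-1}(z)$, and so on.

The function $c_i:=a_i+\lambda_i(z)h_i$ is Lipschitz, uniformly in $z$, and $c_i(z)=z_i$. While $\lambda_i$ moves, the coordinates $x_1,\ldots,x_{i-1}$ have their initial values.
The coordinate $x_i$ moves from its initial value to $c_i(x)=z_i+O(r)$. The later coordinates satisfy $x_j=c_j(x)$, so that $x_j=z_j+O(r)$, by induction on $j$.
Hence the homotopy stays within distance $O(r)$ of $z$.
\end{proof}

\begin{lemma}\label{lem:wide}
A Lipschitz cell whose widths are everywhere at least $1$ is a Lipschitz domain.
\end{lemma}

\begin{proof}
Near a boundary point, the cell is defined by inequalities $\epsilon_i(x_i-c_i(x))>0$, $i\in J$, with at most one inequality for each index $i$. Here $\epsilon_i=\pm1$, and $c_i$ is $a_i$ or $b_i$.
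Let $v$ be the vector with $v_i=\epsilon_iK^i$ for $i\in J$, and $v_i=0$ otherwise. If $K$ is large, then each left-hand side increases at a definite rate in every direction close to $v$.
So the cell is locally the region above a Lipschitz graph, in the direction $v$.
\end{proof}

\section{\v{C}ech cohomology and nerves}\label{sec:cech}
Let $\cU=(U_a)_{1\leq a\leq N}$ be a covering of $U\in\Op$. The functions
\[
\phi_a(y):=\dist(y,\IR^n\setminus U_a)\Big/\sum_b\dist(y,\IR^n\setminus U_b)
\]
form a continuous definable partition of unity on $U$, and $U_a=\{\phi_a>0\}$. Write $\phi=(\phi_a)$. The \emph{star} of a member of a covering is the union of the members that meet it.

\begin{lemma}\label{lem:star}
There is a covering of $U$ by Lipschitz cells, the star of each of which lies in a member of $\cU$.
\end{lemma}

\begin{proof}
Cover $[0,1]^N$ by finitely many open cubes of side less than $1/(3N)$. Take the inverse images by $\phi$, and refine by Lemma \ref{lem:basis}.
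On a star, every $\phi_a$ varies by less than $1/N$, and some $\phi_a$ takes a value at least $1/N$. This $\phi_a$ is positive on the whole star.
\end{proof}

Let $\check H^k(U,\cG)$ denote the direct limit, over all coverings of $U$, of the \v{C}ech cohomology of a presheaf $\cG$.
The next lemma is the analogue of a standard fact for paracompact spaces (cf.\ \cite{CC}).

\begin{lemma}\label{lem:cech}
If $\cG^+$ is the sheaf associated to a presheaf $\cG$, then $H^k(U,\cG^+)=\check H^k(U,\cG)$, for all $k$.
\end{lemma}

\begin{proof}
Suppose first that $\cG^+=0$. We show that any cochain $(g_{a_0\ldots a_k})$ of $\cU$ vanishes on a refinement. For each index, choose a covering of $U_{a_0}\cap\cdots\cap U_{a_k}$ on whose members $g_{a_0\ldots a_k}$ vanishes.
Set $U_a':=\{\phi_a>1/(2N)\}$ and $F_a:=\{\phi_a\geq1/(2N)\}\subset U_a$. Consider the finite family consisting of the members of the chosen coverings and of the sets $U_a'$ and $U\setminus F_a$.
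For $y\in U$, let $V_y$ be the intersection of the sets of this family that contain $y$. Only finitely many sets $V_y$ occur. Choose one point $y$ for each of them, and an index $a(y)$ with $y\in U'_{a(y)}$.

If $V_{y_0}\cap\cdots\cap V_{y_k}\neq\emptyset$, then $V_{y_0}$ meets every $F_{a(y_i)}$, and this forces $y_0\in F_{a(y_i)}$. So $y_0\in U_{a(y_0)}\cap\cdots\cap U_{a(y_k)}$, and $g_{a(y_0)\ldots a(y_k)}$ vanishes on $V_{y_0}$. Thus
$\check H^*(U,\cG)=0$.

A short exact sequence of presheaves gives a long exact sequence of the groups $\check H^k$. By what we have proved, a morphism of presheaves that induces an isomorphism of the associated sheaves induces an isomorphism on $\check H^*$.
In particular, $\check H^*(U,\cG)=\check H^*(U,\cG^+)$, and $\check H^*(U,\cdot)$ is a $\delta$-functor on sheaves. It gives the sections in degree $0$, and it vanishes on injective sheaves in positive degree. So it coincides with $H^*(U,\cdot)$.
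\end{proof}

For an open ball $B$, let $N(\cU,B)$ be the \emph{nerve of $\cU$ in $B$}. Its simplices are the sets of members of $\cU$ that have a common point in $B$. We identify a simplicial complex with its geometric realization.
Then $\phi$ maps $U\cap B$ into $N(\cU,B)$.

\begin{lemma}\label{lem:nerve}
Let $U$ be linearly locally contractible, and let $k\in\IN$. There are a covering $\cV$ of $U$, a refinement mapping $\tau:\cV\to\cU$, and constants $C\geq1$ and $r_1\in(0,1]$, with the following property.
If $B$ has radius at most $r_1$ and meets $U$, then the simplicial mapping
\[
\tau:N(\cV,B)\to N(\cU,CB)
\]
is null-homotopic on the $k$-skeleton. In particular, it induces zero on reduced cohomology in degree $k$, with any coefficients.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:star}, we can choose successively coverings $\cW_k,\ldots,\cW_0$ of $U$ by Lipschitz cells, such that every star of $\cW_k$ lies in a member of $\cU$, and every star of $\cW_i$ lies in a member of $\cW_{i+1}$.
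Set $\cV=\cW_0$. For $V\in\cV$, choose a member of $\cW_k$ that contains $V$, and let $\tau(V)\in\cU$ contain its star. By Lemma \ref{lem:llc}, there is a constant $C_0\geq1$ such that Definition \ref{def:llc} holds with $C_0$, and a common radius,
for $U$ and for all the cells chosen. Let $B$ be a sufficiently small ball that meets $U$.

We construct a continuous mapping $\psi$ of the $k$-skeleton of $N(\cV,B)$ to $U$, which sends each $i$-simplex into $W\cap C_0^iB$, for some $W\in\cW_i$.
Send each vertex $V$ to a point of $V\cap B$. Suppose that $\psi$ is defined on the $i$-skeleton, where $i<k$, and consider an $(i+1)$-simplex $\sigma$.
The members of $\cW_i$ assigned to the facets of $\sigma$ meet pairwise. For $i=0$, this holds because $\sigma$ is an edge of the nerve; for $i>0$, it holds because two facets share a vertex.
So $\psi(\p\sigma)\subset W\cap C_0^iB$, for some $W\in\cW_{i+1}$. By the choice of $C_0$, we can extend $\psi$ to a mapping $\sigma\to W\cap C_0^{i+1}B$.

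Let $z$ be a point of a simplex $\sigma$ of the $k$-skeleton, and let $V$ be a vertex of $\sigma$. The set $\psi(\sigma)$ lies in a member of $\cW_k$, and this member meets $V$. Hence $\psi(z)\in\tau(V)$.
It follows that $\tau(z)$ and $\phi(\psi(z))$ both lie in the simplex of $N(\cU,C_0^kB)$ spanned by the members of $\cU$ that contain $\psi(z)$. So $\tau$ is linearly homotopic to $\phi\circ\psi$.

Finally, $\psi$ takes values in $U\cap C_0^kB$, which is contractible in $U\cap C_0^{k+1}B$. Therefore, $\phi\circ\psi$ is null-homotopic in $N(\cU,CB)$, where $C=C_0^{k+1}$.
The last assertion holds because restriction to the $k$-skeleton is injective on cohomology of degree $k$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The gluing theorem}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Take $\cV$, $\tau$, $C$ and $r_1$ from Lemma \ref{lem:nerve}. They do not depend on the weight filtration. Apply Lemma \ref{lem:split} to the family consisting of $U$, the intersections of members of $\cU$, and the intersections of members of $\cV$.
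Let $\Sigma$ be the set of those $S$ for which $X^S\neq0$ and $B_S$ meets $U$. Then $\cP(U)=\bigoplus_{S\in\Sigma}X^S$.

A summand $X^S\neq0$ occurs in $\cP(U_{a_0}\cap\cdots\cap U_{a_j})$ if and only if this intersection meets $CB_S$, and in that case $S\in\Sigma$. So the augmented \v{C}ech complex
\[
0\to\cP(U)\to\check C^0(\cU,\cP)\to\check C^1(\cU,\cP)\to\cdots
\]
is the direct sum, over $S\in\Sigma$, of the augmented complexes of ordered simplicial cochains of $N(\cU,CB_S)$, with coefficients in $X^S$.
In the same way, the augmented \v{C}ech complex of $\cV$ is the direct sum of the augmented cochain complexes of $N(\cV,B_S)$, with coefficients in $X^S$.

The refinement mapping between the two \v{C}ech complexes is the direct sum of the mappings $\tau^*$. By Lemma \ref{lem:nerve}, it is zero on cohomology in degree $k$.
All the nerves involved are nonempty, so the augmentations are injective. This proves the first assertion.

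Since $\cU$ and $k$ are arbitrary, $\check H^0(U,\cP)=\cP(U)$, and $\check H^k(U,\cP)=0$ for $k>0$. The second assertion now follows from Lemma \ref{lem:cech}.
\end{proof}

\subsection{Uniqueness}
Let $\cF'$ be any $X$-sheaf. For $U\in\Op$, choose a ball $L\supset U$. We get a mapping $X\to\cF'(L)\to\cF'(U)$, which is independent of $L$ and compatible with restrictions. Denote its kernel by $K(U)$.

\begin{prop}\label{prop:unique}
Let $Z$ be a Lipschitz cell. Then $X\to\cF'(Z)$ is surjective, $H^k(Z,\cF')=0$ for $k>0$, and $K(Z)$ does not depend on $\cF'$.
\end{prop}

\begin{proof}
We argue by induction on the least $j\geq0$ such that $h_i\geq1$ everywhere, for all $i>j$. If $j=0$, then $Z$ is a Lipschitz domain, by Lemma \ref{lem:wide}, and the assertions are part of the definition of an $X$-sheaf.

Let $j>0$. Choose $R$ with $|a_j|,|b_j|\leq R-1$. Define $Z_+$ by replacing $b_j$ with $R$, define $Z_-$ by replacing $a_j$ with $-R$, and define $Z_0$ by making both replacements.
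These are Lipschitz cells, because the later widths are positive everywhere, and the inductive hypothesis applies to them. Moreover, $Z_+\cap Z_-=Z$ and $Z_+\cup Z_-=Z_0$.
The Mayer--Vietoris sequence shows that $H^k(Z,\cF')=0$ for $k>0$, and that
\[
0\to X/K(Z_0)\to X/K(Z_+)\oplus X/K(Z_-)\to\cF'(Z)\to0
\]
is exact. Hence $X\to\cF'(Z)$ is surjective, and its kernel is $K(Z_+)+K(Z_-)$.
\end{proof}

By Lemma \ref{lem:basis} and Proposition \ref{prop:unique}, every $X$-sheaf is a quotient of the constant sheaf with values in $X$, and the kernel is the same for all $X$-sheaves.
So there is a unique isomorphism between any two of them that commutes with the mappings from $X$. This completes the proof of Theorem \ref{thm:main}.

\section{Critical exponents}\label{sec:critical}
Let $\cF$ be the $X$-sheaf. Restriction of functions defines a morphism from $\cP$, and therefore from $\cF$, to the sheaf of distributions. Its image is the sheaf described at the end of Theorem \ref{thm:functions}.
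Since the sections of $\cF$ come locally from $X$, this is the only morphism that agrees with the usual inclusion on Lipschitz domains.

By Theorem \ref{thm:glue} and Lemma \ref{lem:llc}, $\cF(Z)=X/X_{d_Z}$ for every Lipschitz cell $Z$. In view of Lemma \ref{lem:basis}, the morphism is injective if and only if
\begin{equation}\label{eq:H}
f\in X,\ f|_Z=0\ \Longrightarrow\ f\in X_{d_Z},\qquad\text{for every Lipschitz cell } Z.
\end{equation}
Proposition \ref{prop:hardy} gives \eqref{eq:H} in cases (a) and (b), and for $p=\infty$. To prove Theorem \ref{thm:functions}, it remains to show that \eqref{eq:H} is equivalent to \eqref{eq:noncrit} when $X=W^{s,p}$ and $1<p<\infty$.

\subsection{Hardy's inequality on a Lipschitz cell}

\begin{prop}
Condition \eqref{eq:noncrit} implies \eqref{eq:H}.
\end{prop}

\begin{proof}
Let $f\in W^{s,p}$ vanish on a Lipschitz cell $Z$. We use the coordinates of Definition \ref{def:cell} and the notation of \S\ref{subsec:sharp}. Fix a large constant $K$, depending only on $n$ and on the Lipschitz constants of the $a_i$ and $b_i$.
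The first width $h_1$ is a positive constant; fix a dyadic number $r_0<1$ with $Kr_0<h_1$.

Let $\cQ$ be the set of dyadic cubes $Q$ such that $r_Q\leq r_0$ and $3Q$ meets $\p Z$. For a function $v\geq0$ on $\cQ$, write
$\|v\|^p:=\sum_{Q\in\cQ}|Q|\,v(Q)^p$. Set
\[
\mu(Q):=\inf_Qf^\sharp,\qquad u_k(Q):=r_Q^{k-s}\sup_Q|\nabla^kP_Q|.
\]
The boundary $\p Z$ lies in finitely many Lipschitz hypersurfaces. So each $Q\in\cQ$ contains a cube of comparable size whose distance from $\p Z$ is comparable to $r_Q$.
These smaller cubes have bounded overlap. Hence $\|\mu\|\lesssim\|f^\sharp\|_{L^p}<\infty$.

It is enough to show that $\|u_0\|<\infty$. Indeed, suppose that $0<d_Z(x)<r_0$, and let $Q$ be the smallest cube of $\cQ$ containing $x$. Then $r_Q\approx d_Z(x)$, and \eqref{eq:point} gives
$|f(x)|\lesssim d_Z(x)^s(f^\sharp(x)+u_0(Q))$, almost everywhere.

We prove that $\|u_k\|<\infty$ by descending induction on $k$. If $k\geq s$, then $u_k=0$. Let $k<s$, and assume that $v:=\mu+u_{k+1}$ has finite norm.
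Let $Q\in\cQ$, and let $Q'$ be a cube of side $r_Q$ or $r_Q/2$, at distance $O(r_Q)$ from $Q$. Applying \eqref{eq:PQ} to a cube that contains both, we get
\begin{equation}\label{eq:step}
|\nabla^kP_Q(x)-\nabla^kP_{Q'}(x')|\lesssim r_Q^{s-k}v(Q),\quad x\in Q,\ x'\in Q'.
\end{equation}

Set $\gamma=(s-k)p$, and let $c$ be the least integer greater than $\gamma$. We say that $Q\in\cQ$ is \emph{thin} if at least $c$ of the widths are less than $Kr_Q$ at the centre of $Q$.

\medskip\noindent
\emph{Thin cubes.} A thin cube $Q$ lies within distance $O(r_Q)$ of one of the sets $\{x_i=a_i(x),\ i\in J\}$, where $\#J=c$. Each of these is a Lipschitz graph of codimension $c$.
So a given dyadic cube has $O(2^{j(n-c)})$ thin descendants of generation $j$.

Let $Q^{(j)}$ be the $j$th ancestor of $Q$; it belongs to $\cQ$ as long as its side is at most $r_0$. Put $v'=v+u_k$ on the finitely many cubes of $\cQ$ of side $r_0$, and $v'=v$ on the other cubes of $\cQ$. Iterating \eqref{eq:step}, we get
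\[
u_k(Q)\lesssim\sum_{j\geq0}2^{j(s-k)}v'(Q^{(j)}),
\]
where the sum stops at side $r_0$. By Minkowski's inequality, the restriction of $u_k$ to the thin cubes has norm at most a constant times
$\|v'\|\sum_j2^{j(\gamma-c)/p}<\infty$.

\medskip\noindent
\emph{The remaining cubes.} Suppose that $Q$ is not thin, and write $r=r_Q$. Let $J$ be the set of indices $i$ such that $h_i\geq Kr$ at the centre of $Q$. Since $1\in J$,
\[
n-\#J\leq c':=\min(c,n)-1.
\]
By \eqref{eq:noncrit}, $c'<\gamma$. (This is the only use of the hypothesis.)

Choose $z\in Z\cap4Q$. For $\xi\in(0,r)^J$, define a point $x=x(\xi)$ recursively by
\[
x_i=a_i(x)+\lambda_i(z)h_i(x)+\epsilon_i\xi_i.
\]
Here the last term is omitted if $i\notin J$, and $\epsilon_i$ is $1$ if $\lambda_i(z)\leq1/2$, and $-1$ otherwise. The mapping $\xi\mapsto x(\xi)$ is a bi-Lipschitz embedding that extends to $\xi=0$ with value $z$, and its constants do not depend on $K$.
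If $K$ is large enough, then $h_i(x(\xi))>2r$ for $i\in J$, so that $x(\xi)\in Z$.

Let $Q_j(\xi)$ be the dyadic cube of side $2^{-j}r$ that contains $x(\xi)$. The first of these cubes that does not belong to $\cQ$ lies in $Z$, so its polynomial is zero. By \eqref{eq:step},
\[
u_k(Q)\lesssim v(Q)+\sum_{j\geq0}2^{-j(s-k)}v(Q_j(\xi)),
\]
where we put $v=0$ outside $\cQ$. A given cube equals $Q_j(\xi)$ for at most a proportion $O(2^{-j(n-c')})$ of the parameters $\xi$. Averaging over $\xi$ and using H\"older's inequality, we obtain
\[
u_k(Q)\lesssim v(Q)+\sum_{j\geq0}2^{-j(s-k)}\Bigl(2^{-j(n-c')}\sum_{Q'}v(Q')^p\Bigr)^{1/p},
\]
where $Q'$ ranges over the cubes of $\cQ$ of side $2^{-j}r$ within distance $O(r)$ of $Q$. For fixed $j$, each $Q'$ occurs for a bounded number of cubes $Q$, and $|Q|=2^{jn}|Q'|$.
So the restriction of $u_k$ to the remaining cubes has norm at most a constant times $\|v\|\sum_j2^{j(c'-\gamma)/p}<\infty$.
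\end{proof}

\subsection{Failure at the critical exponents}

\begin{prop}
If $(s-k)p=c$, where $k\in\IN$ and $c\in\{1,\ldots,n-1\}$, then \eqref{eq:H} fails.
\end{prop}

\begin{proof}
Write $x=(x',x'')\in\IR^{n-c}\times\IR^c$, and let
\[
Z:=\{x:\ x'\in(0,1)^{n-c},\ |x_i|<x_1^2\ \text{ for } i>n-c\}.
\]
Suppose that \eqref{eq:H} holds for $Z$. By the closed graph theorem, $\|d_Z^{-s}f\|_{L^p}\lesssim\|f\|_{W^{s,p}}$ for all $f$ that vanish on $Z$.
Fix a nonzero function $\beta\in\cC^\infty_c((1,2)^{n-c})$, and let $g\in\cC^\infty_c(\IR^c\setminus\{0\})$. For small $t$, the function $f(x)=\beta(x'/t)g(x''/t)$ vanishes on $Z$, and $d_Z(x)\leq|x''|$ on its support. After rescaling, we get
\begin{equation}\label{eq:classical}
\||y|^{-s}g\|_{L^p(\IR^c)}\lesssim\|g\|_{W^{s,p}(\IR^c)},
\end{equation}
with a constant independent of $g$.

Let $\chi$ be a smooth function supported in the unit ball of $\IR^c$ and equal to $1$ for $|y|\leq1/2$. Set
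\[
g_J(y):=\frac{y_1^k}{J}\Bigl(\sum_{j=J}^{2J-1}\chi(2^jy)-\sum_{j=3J}^{4J-1}\chi(2^jy)\Bigr).
\]
This function vanishes near $0$. Since $s-k=c/p$, the functions $y_1^k\chi(2^jy)$ are bounded in $W^{s,p}(\IR^c)$, and therefore so are the $g_J$.
But $g_J=y_1^k$ for $2^{-3J}\leq|y|\leq2^{-2J}$, so the left-hand side of \eqref{eq:classical} is at least a constant times $J^{1/p}$. This is a contradiction.
\end{proof}

The proof of Theorem \ref{thm:functions} is complete.

\subsection{Negative order}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Suppose that there is such a sheaf $\cF$. Write $H^s(L)=H^s(\IR^n)|_L$, with the quotient norm, and set $\kappa=-s\geq1$. Let $R=(0,1)^{n-2}\times(-2,2)^2$, and set
\[
L_\pm:=\{x\in R:\ \pm x_{n-1}>-x_1^2\},\qquad M_\pm:=\{x\in R:\ \pm x_n>-x_1^2\}.
\]
By Lemma \ref{lem:wide}, these four sets and the four intersections $L_\pm\cap M_\pm$ are Lipschitz domains.

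Let $u$ be a distribution on $R$ whose restrictions $u_\pm$ to $L_\pm$, and $v_\pm$ to $M_\pm$, are of class $H^s$. We regard these restrictions as sections of $\cF$.
Each of $u_+$ and $u_-$ agrees with $v_+$ on the intersection of its domain with $M_+$, because this intersection is a Lipschitz domain. So $u_+=u_-$ on $L_+\cap L_-\cap M_+$. The same holds with $M_-$ in place of $M_+$.
Since $M_+\cup M_-=R$, we get $u_+=u_-$ in $\cF(L_+\cap L_-)$. Since $L_+\cup L_-=R$, it follows that $u\in H^s(R)$. By the closed graph theorem,
\begin{equation}\label{eq:four}
\|u\|_{H^s(R)}\lesssim\sum_{L\in\{L_\pm,\,M_\pm\}}\|u\|_{H^s(L)}.
\end{equation}

Write $x=(x',x'')\in\IR^{n-2}\times\IR^2$. Take $u=\beta(x'/t)\beta'(x''/t^2)$, where $t$ is small, and $\beta,\beta'\geq0$ are nonzero smooth functions with compact support in $(1,2)^{n-2}$ and in the unit disc, respectively.
The norm of $u$ in $H^s(L)$ is equivalent to the supremum of $|\int u\varphi|$ over all $\varphi\in\cC^\infty_c(L)$ with $\|\varphi\|_{H^\kappa}\leq1$.
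If $L$ is one of the four domains, then $\varphi$ vanishes on the Lipschitz domain $L'=R\setminus\overline L$, and $d_{L'}\lesssim t^2$ on the support of $u$. By Proposition \ref{prop:hardy},
\[
\|u\|_{H^s(L)}\lesssim t^{2\kappa}\|u\|_{L^2}\approx t^{n/2+1+2\kappa}.
\]

On $R$, we test against $\varphi=\beta(x'/t)g(x''/t)$, where $g$ is smooth, is supported in the unit disc, and equals $1$ for $|y|\leq t$. Then $\int u\varphi\approx t^{n+2}$ and
$\|\varphi\|_{H^\kappa}\lesssim t^{n/2-\kappa}\|g\|_{H^\kappa(\IR^2)}$. So \eqref{eq:four} gives
\[
t^{1-\kappa}\lesssim\|g\|_{H^\kappa(\IR^2)}.
\]
If $\kappa>1$, this fails for fixed $g$ as $t\to0$. If $\kappa=1$, it fails because a point of the plane has capacity zero, so that we can choose $g=g_t$ with $\|g_t\|_{H^1}\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} E. Bierstone and J.-B. Campesato, \emph{$\cC^m$ solutions of semialgebraic equations on curves}, arXiv:2610.07210 (2026).

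\bibitem{BCM} E. Bierstone, J.-B. Campesato and P.D. Milman, \emph{$\cC^m$ solutions of semialgebraic or definable equations}, Adv. Math. \textbf{385} (2021), 107776.

\bibitem{CC} M. Carral and M. Coste, \emph{Normal spectral spaces and their dimensions}, J. Pure Appl. Algebra \textbf{30} (1983), 227--235.

\bibitem{DS} R.A. DeVore and R.C. Sharpley, \emph{Maximal functions measuring smoothness}, Mem. Amer. Math. Soc. \textbf{47} (1984), no. 293.

\bibitem{FL} C. Fefferman and G.K. Luli, \emph{$C^m$ semialgebraic sections over the plane}, J. Math. Soc. Japan \textbf{74} (2022), 995--1069.

\bibitem{GS} S. Guillermou and P. Schapira, \emph{Construction of sheaves on the subanalytic site}, Ast\'erisque \textbf{383} (2016), 1--60.

\bibitem{KS96} M. Kashiwara and P. Schapira, \emph{Moderate and formal cohomology associated with constructible sheaves}, M\'em. Soc. Math. France \textbf{64} (1996).

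\bibitem{KS01} M. Kashiwara and P. Schapira, \emph{Ind-sheaves}, Ast\'erisque \textbf{271} (2001).

\bibitem{KPV} B. Kocel-Cynk, W. Paw{\l}ucki and A. Valette, \emph{Semialgebraic Calder\'on--Zygmund theorem on regularization of the distance function}, Math. Ann. \textbf{390} (2024), 1863--1883.

\bibitem{Kur} K. Kurdyka, \emph{On a subanalytic stratification satisfying a Whitney property with exponent $1$}, Real Algebraic Geometry (Rennes, 1991), Lecture Notes in Math. \textbf{1524}, Springer, 1992, 316--322.

\bibitem{KPar} K. Kurdyka and A. Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. \textbf{43} (2006), 137--177.

\bibitem{KPaw} K. Kurdyka and W. Paw{\l}ucki, \emph{O-minimal version of Whitney's extension theorem}, Studia Math. \textbf{224} (2014), 81--96.

\bibitem{Leb} G. Lebeau, \emph{Sobolev spaces and Sobolev sheaves}, Ast\'erisque \textbf{383} (2016), 61--94.

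\bibitem{Lef} S. Lefschetz, \emph{Topics in Topology}, Ann. of Math. Studies \textbf{10}, Princeton Univ. Press, 1942.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, I}, Springer, 1972.

\bibitem{Mal} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford Univ. Press, 1967.

\bibitem{Oud} M. Oudrane, \emph{Sobolev sheaves on the plane}, arXiv preprint (2023).

\bibitem{Par} A. Parusi\'nski, \emph{Regular subanalytic covers}, Ast\'erisque \textbf{383} (2016), 95--102.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, Univ. Lecture Ser. \textbf{37}, Amer. Math. Soc., 2005.

\bibitem{Ste} E.M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{Tri} H. Triebel, \emph{The Structure of Functions}, Birkh\"auser, 2001.

\end{thebibliography}

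\end{document}
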